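\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=2.5cm,right=2.5cm]{geometry}

\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\cY{\mathcal{Y}}
\def\E{\mathbb E}
\def\p{\mathbb P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}

\title[Gaussian domination of quadratic forms]{Gaussian domination of
quadratic forms in random vectors with dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a mean zero random vector in $\R^n$ having the convex concentration
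property with constant $K$, and let $G$ be a standard Gaussian vector. We prove
that the matrix $XX^T-\E XX^T$ is dominated in the convex order by
$CK^2(GG^T-\id)$, where $C$ is universal. This extends Adamczak's
Hanson-Wright inequality from one real quadratic form to quadratic forms with
values in any normed space. In fact, for vectors with bounded covariance, the
scalar Hanson-Wright inequality is equivalent to such a domination.

We deduce a uniform Hanson-Wright inequality for suprema of quadratic forms
under convex concentration. It has one more term than the inequality known
under concentration for all Lipschitz functions. We show that this term cannot
be removed, which answers a question of Adamczak in the negative. As an
application we compare, in an arbitrary norm, empirical covariance matrices of
dependent samples with those of Gaussian samples.
\end{abstract}

\maketitle

\section{Introduction}

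A mean zero random vector $X$ in $\R^n$ is said to satisfy the Hanson-Wright
inequality with constant $K$ if for all $n\times n$ matrices $A$ and $t>0$,
\begin{align}\label{eq:HW}
\p(|X^TAX-\E X^TAX|\ge t)\le
2\exp\Big(-\frac1C\min\Big(\frac{t^2}{K^4\|A\|_{HS}^2},
\frac{t}{K^2\|A\|}\Big)\Big).
\end{align}
Throughout, $C$ stands for a universal constant and $|\cdot|$ for the Euclidean
norm. We write $\|A\|$, $\|A\|_{HS}$, $\|A\|_*$ for the operator,
Hilbert-Schmidt and nuclear norms, $\la A,B\ra=\tr(A^TB)$, and $\Sym_n$ for the
space of real symmetric $n\times n$ matrices. The letter $G$ denotes a standard
Gaussian vector.

For independent sub-Gaussian coordinates, \eqref{eq:HW} goes back to Hanson and
Wright \cite{HW} (see \cite{RV} for the present form). Vu and Wang \cite{VW}
obtained it, up to logarithms of the dimension, for vectors with the convex
concentration property (Definition \ref{def:cc} below), and Adamczak \cite{Ad}
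proved it for such vectors with no dependence on the dimension.

Inequality \eqref{eq:HW} says that each single centered quadratic form in $X$
is at most as large as the corresponding form in $G$. One often needs to
control many forms at once, that is, to estimate
\begin{align}\label{eq:Z}
Z=\sup_{A\in\cA}\big(X^TAX-\E X^TAX\big)
\end{align}
for a bounded set $\cA$ of matrices. This includes norms of quadratic forms
with coefficients in a Banach space. When the coordinates are independent and
sub-Gaussian, decoupling and contraction reduce upper bounds for such norms to
the Gaussian case, see Adamczak, Lata{\l}a and Meller \cite{ALM}. The optimal
Gaussian moment estimate conjectured in \cite{ALM} was recently proved by
Bednorz, Martynek and Meller \cite{BMM}. Deviations of $Z$ from its mean for
independent coordinates were studied by Talagrand \cite{TalNew} and by Klochkov
and Zhivotovskiy \cite{KZ}.

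Less is known without independence. Adamczak \cite{Ad} proved that $Z$
concentrates around $\E Z$ if \emph{all} Lipschitz functions of $X$
concentrate, and asked whether convex concentration suffices. His result gives
no information on the size of $\E Z$. One can bound $\E Z$ by chaining in the
two norms of \eqref{eq:HW}, but this loses powers of the dimension in general:
for the unit ball of the operator norm it gives $n^2$, whereas $\E Z$ is of
order $n$ when $X=G$.

For \emph{linear} forms the passage from one form to many is fully understood.
Strengthening Talagrand's comparison theorem \cite{TalMM}, and building on the
work of Liu \cite{Liu}, van Handel \cite{vH} showed that a sub-Gaussian vector
is dominated in the convex order by a multiple of $G$ (see \cite{ST} for a
short proof).

The main goal of this paper is to prove the corresponding statement for
quadratic forms (Theorem \ref{thm:main}). If $X$ satisfies \eqref{eq:HW} and
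$\|\Cov X\|\le K^2$, then $XX^T-\E XX^T$ is dominated in the convex order by
$CK^2(GG^T-\id)$. To our knowledge this is new even for vectors satisfying the
logarithmic Sobolev inequality. We then derive a tail estimate for $Z$ under
convex concentration (Theorem \ref{thm:uniform}), whose special cases include
the Hanson-Wright inequality of \cite{Ad} and the Gaussian estimate of
\cite{BMM}. An example (Proposition \ref{prop:example}) shows that the answer
to Adamczak's question is negative.

The proof of Theorem \ref{thm:main} starts from van Handel's theorem and from a
martingale coupling of $X$ and $G$ found by Hua, Song and Tudose \cite{HST}.
This coupling was applied earlier to moments of polynomials by Chen and
Sanz-Alonso \cite{CS}. It leaves us with a remainder, the conditional
covariance of $G$ given $X$, which is bounded in the operator norm. We treat
the remainder by adapting to matrices the information-theoretic approach to
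suprema due to Liu \cite{Liu}, Zadik \cite{Za} and Liu-Zadik \cite{LZ}. The new
steps are a decomposition of a family of matrices into a part controlled by
chaining and a part of small nuclear norm, and a matching lower bound for
Gaussian chaos.

\medskip

Section \ref{sec:main} contains the statements and comments on them. The proofs
are in Section \ref{sec:proofs}, and Section \ref{sec:cov} is devoted to
empirical covariance matrices.

\section{Main results}\label{sec:main}

We work with two conditions on a random vector.

\begin{defi}[Convex concentration property]\label{def:cc}
A random vector $X$ in $\R^n$ has the convex concentration property with
constant $K$ if, whenever $\varphi\colon\R^n\to\R$ is convex and $1$-Lipschitz,
$\varphi(X)$ is integrable and
\begin{displaymath}
\p(|\varphi(X)-\E\varphi(X)|\ge t)\le2\exp(-t^2/K^2),\qquad t>0.
\end{displaymath}
\end{defi}

\begin{defi}[Hanson-Wright property]\label{def:hw}
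A mean zero random vector $X$ in $\R^n$ with covariance matrix $\Sigma$ has the
Hanson-Wright property with constant $K$ if $\|\Sigma\|\le K^2$ and
\begin{displaymath}
\E\exp\la S,XX^T-\Sigma\ra\le\exp(K^4\|S\|_{HS}^2)
\qquad\text{for all } S\in\Sym_n \text{ with } K^2\|S\|\le1.
\end{displaymath}
\end{defi}

\paragraph{\bf Remarks}

\paragraph{1.} It is standard that a mean zero variable $\xi$ with
$\p(|\xi|\ge t)\le2\exp(-\min(t^2/a^2,t/b))$ for all $t>0$ satisfies
$\log\E e^{\lambda\xi}\le C\lambda^2(a^2+b^2)$ for $|\lambda|\le1/(Cb)$.
Together with Chernoff's bound this shows that, up to a universal factor in $K$,
Definition \ref{def:hw} amounts to \eqref{eq:HW} and $\|\Sigma\|\le K^2$. For
the Gaussian vector, diagonalization gives
\begin{align}\label{eq:gauss}
\E\exp\la S,GG^T-\id\ra\le\exp(2\|S\|_{HS}^2),\qquad
S\in\Sym_n,\ \|S\|\le1/4.
\end{align}

\paragraph{2.} Let $X$ be mean zero and have the convex concentration property
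with constant $K$. Then $\|\Sigma\|\le2K^2$ and, by \cite{Ad}, for
$A\in\Sym_n$,
\begin{displaymath}
\p(|\la A,XX^T-\Sigma\ra|\ge t)\le
2\exp\Big(-\frac1C\min\Big(\frac{t^2}{K^2\E|AX|^2},
\frac{t}{K^2\|A\|}\Big)\Big).
\end{displaymath}
(Theorem 2.3 of \cite{Ad} is stated with the upper bound
$\|\Sigma\|\|A\|_{HS}^2$ in place of $\E|AX|^2$. The form above is what its
proof gives, as that bound is only substituted in the last display.) By
Remark 1,
\begin{align}\label{eq:Ad}
\log\E\exp(\lambda\la A,XX^T-\Sigma\ra)\le
C\lambda^2\big(K^2\E|AX|^2+K^4\|A\|^2\big)
\quad\text{if } |\lambda|K^2\|A\|\le\frac1C.
\end{align}
In particular $X$ has the Hanson-Wright property with constant $CK$.

\paragraph{3.} If independent vectors $X_1,\ldots,X_N$ have the Hanson-Wright
property with constant $K$, then $\E\exp\sum_k\la S_k,X_kX_k^T-\Cov X_k\ra$
factorizes, and the usual decoupling argument \cite{RV} for the off-diagonal
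blocks shows that $(X_1,\ldots,X_N)$ has the property with constant $CK$. Thus
Definition \ref{def:hw} covers independent sub-Gaussian coordinates as well as
independent blocks with the convex concentration property.

\medskip

Here is our main result.

\begin{theorem}\label{thm:main}
Let $X$ be a mean zero random vector in $\R^n$ with covariance matrix $\Sigma$.
Suppose that $X$ has the convex concentration property with constant $K$, or
only the Hanson-Wright property with constant $K$. Then for every convex
function $\Phi\colon\R^n\times\Sym_n\to\R$,
\begin{align}\label{eq:main}
\E\,\Phi\big(X,\,XX^T-\Sigma\big)\le
\E\,\Phi\big(CKG,\,CK^2(GG^T-\id)\big),
\end{align}
where $C$ is a universal constant.
\end{theorem}

\paragraph{\bf Remarks}

\paragraph{1.} The choice $\Phi(x,M)=\exp\la S,M\ra$ gives back \eqref{eq:HW},
and $\Phi(x,M)=\la u,x\ra^2$ bounds $\|\Sigma\|$. Hence the Hanson-Wright
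property is also \emph{necessary} for \eqref{eq:main}, up to a universal factor
in $K$.

\paragraph{2.} For any normed space $F$, any $a_{ij}\in F$ and $p\ge1$ we
obtain
\begin{displaymath}
\Big(\E\Big\|\sum_{i,j}a_{ij}(X_iX_j-\E X_iX_j)\Big\|_F^p\Big)^{1/p}\le
CK^2\Big(\E\Big\|\sum_{i,j}a_{ij}(G_iG_j-\delta_{ij})\Big\|_F^p\Big)^{1/p},
\end{displaymath}
with $C$ independent of $F$, $p$ and $n$. The first argument of $\Phi$ allows
one to add linear terms, and so to treat vectors with nonzero mean.

\medskip

We turn to tail estimates for the variable $Z$ in \eqref{eq:Z}. There is no
loss in taking the matrices symmetric. For a nonempty bounded set
$\cA\subset\Sym_n$ put
\begin{gather*}
m_\cA=\E\sup_{A\in\cA}(G^TAG-\tr A),\qquad
\beta_\cA=\sup_{|x|\le1}\E\sup_{A\in\cA}\la Ax,G\ra,\\
\|X\|_\cA=\E\sup_{A\in\cA}|AX|,\qquad
H_\cA=\sup_{A\in\cA}\|A\|_{HS},\qquad L_\cA=\sup_{A\in\cA}\|A\|.
\end{gather*}

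\begin{theorem}\label{thm:uniform}
Let $X$ be a mean zero random vector in $\R^n$ with covariance matrix $\Sigma$,
having the convex concentration property with constant $K$. Then
$0\le\E Z\le CK^2m_\cA$ and for all $t>0$,
\begin{align}\label{eq:uniform}
\p\big(|Z-\E Z|\ge CK^2m_\cA+t\big)\le
2\exp\Big(-\frac1C\min\Big(\frac{t^2}{K^2\sigma^2},
\frac{t}{K^2L_\cA}\Big)\Big),
\end{align}
where
\begin{displaymath}
\sigma=\min\big(\|X\|_\cA,\ K\beta_\cA+\|\Sigma\|^{1/2}H_\cA\big).
\end{displaymath}
If $X$ has only the Hanson-Wright property with constant $K$, the same holds
with $\sigma=K(\beta_\cA+H_\cA)$.
\end{theorem}

\paragraph{\bf Remarks}

\paragraph{1.} If $\cA=\{A\}$, then $m_\cA=\beta_\cA=0$. So
\eqref{eq:uniform} contains Theorem 2.3 of \cite{Ad}, including its dependence
on $\|\Sigma\|$. That theorem is used in our proof, through \eqref{eq:Ad}.

\paragraph{2.} For $X=G$ and $\cA=-\cA$, integration of \eqref{eq:uniform}
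gives $\|Z\|_p\le C(m_\cA+\sqrt p\,(\beta_\cA+H_\cA)+pL_\cA)$. This is the
estimate conjectured in \cite{ALM} and proved in \cite{BMM}. Our argument does
not use \cite{BMM}.

\paragraph{3.} Theorem 2.4 of \cite{Ad} states that if all $1$-Lipschitz
functions satisfy the bound of Definition \ref{def:cc}, then
\eqref{eq:uniform} holds with $\sigma=\|X\|_\cA$ and without the term
$CK^2m_\cA$. The question raised in the first remark after that theorem is
whether this is true under convex concentration. It is not, as the next result
shows.

\begin{prop}\label{prop:example}
There is a universal constant $K_0$ with the following property. For every
integer $d\ge2$ and every $\delta\in(0,1)$ there are $n$, a mean zero vector
$X$ in $\R^n$ having the convex concentration property with constant $K_0$, and
a finite set $\cA\subset\Sym_n$, such that
\begin{displaymath}
L_\cA=1,\qquad\|X\|_\cA=\sqrt d,\qquad m_\cA\le d,\qquad0\le\E Z\le\delta d,
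\end{displaymath}
and $Z-\E Z=d(\xi-\delta)$, where $\p(\xi=1)=1-\p(\xi=0)=\delta$.
\end{prop}

For $\delta=1/2$ we have $|Z-\E Z|=d/2\ge m_\cA/2$ almost surely, while the
right-hand side of \eqref{eq:uniform} at $t=d/4$ is at most $2e^{-d/C}$. So
$CK^2m_\cA$ cannot be dropped, or even replaced by $m_\cA/4$. The choice
$\delta=1/d$ shows that it cannot be replaced by a constant multiple of $\E Z$
either.

\section{Proofs of the main results}\label{sec:proofs}

The value of $C$ may differ from one occurrence to the next. We write
$\xi\cx\eta$ if $\E f(\xi)\le\E f(\eta)$ for all convex $f$. Relative entropy
is denoted by $H(\nu|\mu)$, and a random variable in its argument stands for
its law. We will use the entropy inequality
\begin{align}\label{eq:entropy}
\int f\,d\nu\le H(\nu|\mu)+\log\int e^f\,d\mu,
\end{align}
and the following two results.

\begin{itemize}
\item[(A)] \cite[Theorem 1.1]{vH} If $\xi$ is a mean zero vector in $\R^n$ and
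$\p(|\la u,\xi\ra|>t)\le2e^{-t^2/2}$ for all unit vectors $u$ and $t\ge0$, then
$\xi\cx CG$.
\item[(B)] \cite[Proposition 3.3]{HST} If $\xi$ takes finitely many values and
$\xi\cx(1-\varepsilon)G$ for some $\varepsilon\in(0,1)$, then $\xi$ and $G$ can
be coupled so that $\E(G|\xi)=\xi$ and each conditional law of $G$ given $\xi$
has a log-concave density with respect to the standard Gaussian measure.
\end{itemize}

If $X$ has the Hanson-Wright property with constant $K$, then taking
$S=uu^T/K^2$ with $|u|=1$ gives $\E\exp(\la u,X\ra^2/K^2)\le e^2$. By (A),
\begin{align}\label{eq:subgauss}
X\cx CKG,\quad\text{and so}\quad
\log\E e^{\la u,X\ra}\le CK^2|u|^2\quad\text{for all }u\in\R^n.
\end{align}

\begin{lemma}\label{le:coupling}
If $\xi\cx G$, then $\xi$ and $G$ can be coupled so that $\E(G|\xi)=\xi$ and
$\Cov(G|\xi)\le\id$ almost surely.
\end{lemma}

\begin{proof}
Let $\mathcal F_k$ be finite $\sigma$-fields increasing to $\sigma(\xi)$ and
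let $\xi_k=(1-1/k)\E(\xi|\mathcal F_k)$, $k\ge2$. By (B) and the Brascamp-Lieb
inequality \cite{BL} there is a standard Gaussian vector $G^{(k)}$, coupled
with $\xi_k$, such that
\begin{displaymath}
\E\,h(\xi_k)(G^{(k)}-\xi_k)=0,\qquad
\E\,h(\xi_k)\big(\la u,G^{(k)}-\xi_k\ra^2-|u|^2\big)\le0
\end{displaymath}
for all $u\in\R^n$ and all bounded continuous $h\ge0$. The pairs
$(\xi_k,G^{(k)})$ have bounded fourth moments. Hence a subsequence converges in
law to a coupling of $\xi$ and $G$, and both relations pass to the limit.
\end{proof}

In the next four lemmas we fix a finite set $T$, matrices $A_i\in\Sym_n$
($i\in T$), and a random index $\tau$ whose law $\pi$ gives positive mass to
each point of $T$. For $c\colon T\times T\to[0,\infty)$ let
\begin{align}\label{eq:R}
\cR(c)=-\sum_{i}\pi_i\log\sum_{i'}\pi_{i'}e^{-c(i,i')}
=\min_{\tau'}\Big(H\big((\tau,\tau')\,|\,\pi\otimes\pi\big)
+\E c(\tau,\tau')\Big).
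\end{align}
The minimum is over all $T$-valued $\tau'$ coupled with $\tau$. The equality
follows from \eqref{eq:entropy}, and the minimum is attained when
$\p(\tau'=i'|\tau=i)$ is proportional to $\pi_{i'}e^{-c(i,i')}$. Note that
$\cR$ is monotone and $\cR(3c)\le3\cR(c)$.

For an $n\times n$ matrix $M$ with singular values $s_l(M)$ and for $j\in\Z$
let
\begin{displaymath}
N_j(M)=\sum_{l=1}^n\min(1,4^js_l(M)^2)
=\min\big\{4^j\|S\|_{HS}^2+\rank R\colon M=S+R\big\}.
\end{displaymath}
The equality follows from the Eckart-Young theorem. The minimum is attained
when $S$ is the part of the singular value decomposition of $M$ with
$s_l(M)\le2^{-j}$. We call this the \emph{splitting of $M$ at level $j$}. It
satisfies $\|S\|\le2^{-j}$, and $S$ is symmetric if $M$ is. Clearly
$N_j\le N_{j+1}$, and the second formula gives
\begin{align}\label{eq:N}
N_j(M+M')\le2N_j(M)+2N_j(M'),\qquad N_j(M+M')\le N_j(M)+\rank M'.
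\end{align}
Define
\begin{displaymath}
\rho_j=\cR\big((i,i')\mapsto N_j(A_i-A_{i'})\big),\qquad
\Gamma=\sum_{j\in\Z}2^{-j}\rho_j.
\end{displaymath}
Since $\rho_j\le\min(n,4^j\max_{i,i'}\|A_i-A_{i'}\|_{HS}^2)$, we have
$\Gamma<\infty$. This is a version of the rate-distortion functional used in
\cite{LZ} for Bernoulli processes, with singular values in place of
coordinates. The next lemma is a matrix counterpart of the decompositions into
an $\ell_1$ part and a Gaussian part known in that setting \cite{BeLa,LZ}.

\begin{lemma}\label{le:decomposition}
There are matrices $U_i\in\Sym_n$, $i\in T$, such that
$\E\|U_\tau\|_*\le22\Gamma$ and
\begin{displaymath}
|\E\la A_\tau-U_\tau,M\ra|\le6\Gamma
\end{displaymath}
for every random symmetric matrix $M$, coupled with $\tau$ in any way, which
satisfies
\begin{align}\label{eq:Bernstein}
\E\exp\la S,M\ra\le\exp(\|S\|_{HS}^2)\qquad
\text{for all }S\in\Sym_n\text{ with }\|S\|\le1.
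\end{align}
\end{lemma}

\begin{proof}
Condition \eqref{eq:Bernstein} implies $\E M=0$. If $\Gamma=0$, then all $A_i$
coincide and we take $U_i=0$. Assume that $\Gamma>0$.

Let $\tau_j$ be the minimizer in \eqref{eq:R} corresponding to $\rho_j$. We
take $M$ and all the $\tau_j$ conditionally independent given $\tau$. Put
$h_j=H((\tau,\tau_j)|\pi\otimes\pi)$ and $n_j=N_j(A_\tau-A_{\tau_j})$, so that
$h_j+\E n_j=\rho_j$. Consider the splittings at level $j$,
\begin{displaymath}
A_\tau-A_{\tau_j}=E_j+F_j,\qquad A_{\tau_{j+1}}-A_{\tau_j}=S_j+R_j.
\end{displaymath}
Then $\|E_j\|,\|S_j\|\le2^{-j}$, $\rank F_j\le n_j$ and, by \eqref{eq:N},
\begin{displaymath}
d_j:=4^j\|S_j\|_{HS}^2+\rank R_j\le2n_j+2n_{j+1}.
\end{displaymath}

The law of $(M,\tau,\tau_j,\tau_{j+1})$ has relative entropy $h_j+h_{j+1}$ with
respect to $\mathrm{Law}(M,\tau)\otimes\pi\otimes\pi$. The matrix $S_j$ is a
function of $(\tau_j,\tau_{j+1})$. So by \eqref{eq:Bernstein} the integral of
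$\exp(\pm2^j\la S_j,M\ra-4^j\|S_j\|_{HS}^2)$ with respect to this product
measure is at most $1$. Now \eqref{eq:entropy} yields
\begin{align}\label{eq:chain}
\sum_j|\E\la S_j,M\ra|\le\sum_j2^{-j}(h_j+h_{j+1}+\E d_j)
\le2\sum_j2^{-j}(\rho_j+\rho_{j+1})=6\Gamma.
\end{align}

It remains to estimate what is left of $A_\tau$ after the $S_j$ are subtracted.
Take integers $a<b$ with $2^{-a}\ge\max_{i,i'}\|A_i-A_{i'}\|$ and let
$V=A_\tau-A_{\tau_a}-\sum_{a\le j<b}S_j$. For \emph{every} $k$ with
$a\le k\le b$,
\begin{displaymath}
V=\Big(F_k+\sum_{a\le j<k}R_j\Big)+\Big(E_k-\sum_{k\le j<b}S_j\Big).
\end{displaymath}
The first bracket has rank at most $r_k:=n_k+\sum_{a\le j<k}d_j$, and the
second has operator norm at most $3\cdot2^{-k}$. So at most $r_k$ singular
values of $V$ exceed $3\cdot2^{-k}$. As $F_a=0$, we also have
$\|V\|\le3\cdot2^{-a}$. Consequently
\begin{displaymath}
\|V\|_*=\int_0^\infty\#\{l\colon s_l(V)>s\}\,ds
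\le3n2^{-b}+3\sum_{a<k\le b}2^{-k}r_k
\le3n2^{-b}+3\sum_j2^{-j}(n_j+d_j),
\end{displaymath}
and $\E\|V\|_*\le3n2^{-b}+21\Gamma$. Define
\begin{displaymath}
U_i=\E(V|\tau=i)+\big(\E(A_{\tau_a}|\tau=i)-\E A_\tau\big).
\end{displaymath}
These matrices do not depend on $M$. As $a\to-\infty$, the conditional law of
$\tau_a$ given $\tau=i$ tends to $\pi$, so the last bracket tends to zero. Thus
$\E\|U_\tau\|_*\le22\Gamma$ if $-a$ and $b$ are large. Finally,
$A_\tau-U_\tau=\E A_\tau+\sum_{a\le j<b}\E(S_j|\tau)$. By conditional
independence and $\E M=0$ we get
$\E\la A_\tau-U_\tau,M\ra=\sum_{a\le j<b}\E\la S_j,M\ra$, and \eqref{eq:chain}
applies.
\end{proof}

Our next task is to bound $\Gamma$ by a Gaussian chaos. Let $\cY$ be the set of
all families $y=(y_i)_{i\in T}$ of the form $y_i=\E(G|\tau=i)$, for some
coupling of $G$ and $\tau$. It contains $0$. It is convex and compact, because
it is a continuous linear image of the set of admissible kernels
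$(\p(\tau=i|G=\cdot))_{i\in T}$, which is convex and weakly compact in $L^2$.
For $v=(v_i)_{i\in T}$ with $v_i\in\R^n$ consider Fernique's functional
\begin{align}\label{eq:F}
F(v)=\max_{y\in\cY}\E\la v_\tau,y_\tau\ra
=\inf_{\alpha\in\R^T}\Big(\E\max_i(\la v_i,G\ra+\alpha_i)-\E\alpha_\tau\Big).
\end{align}
The second equality is the Kantorovich duality. The following lemma and its
proof are essentially due to Zadik \cite{Za} (see also \cite{Liu}). We include
the argument for completeness.

\begin{lemma}\label{le:Zadik}
For every $v$ there are random indices $\tau_j'$, $j\in\Z$, each with law $\pi$
and coupled with $\tau$, such that
\begin{displaymath}
\sum_j2^{-j}\Big(H\big((\tau,\tau_j')\,|\,\pi\otimes\pi\big)
+4^j\E|v_\tau-v_{\tau_j'}|^2\Big)\le12F(v).
\end{displaymath}
\end{lemma}

\begin{proof}
Take $G$ independent of $\tau$. Let $Y_s=sv_\tau+G$ and
$e(s)=\E|v_\tau-\E(v_\tau|Y_s)|^2$, and let $I(s)$ be the mutual information of
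$\tau$ and $Y_s$. The function $e$ is nonincreasing, and
$I(s)=\int_0^sre(r)\,dr$ by the I-MMSE formula \cite{GSV}.

Fix $\alpha\in\R^T$. The random function
\begin{displaymath}
\phi(s)=\max_i\Big(\la v_i,G\ra+\alpha_i-\frac s2|v_i-v_\tau|^2\Big)
\end{displaymath}
is piecewise linear, with $\phi'(s)=-|v_{i(s)}-v_\tau|^2/2$ for almost all $s$,
where $i(s)$ is the first maximizer in some fixed order of $T$. This index is
also the first maximizer of $\la v_i,Y_s\ra+\alpha_i-s|v_i|^2/2$. It is
therefore a function of $Y_s$, and so $\E|v_{i(s)}-v_\tau|^2\ge e(s)$. Taking
$i=\tau$ shows that $\E\phi(s)\ge\E\alpha_\tau$ for all $s$. Hence
$\frac12\int_0^\infty e\le\E\phi(0)-\E\alpha_\tau$, and \eqref{eq:F} gives
$\int_0^\infty e\le2F(v)$.

Let $\tau_j'$ be a conditionally independent copy of $\tau$ given $Y_{2^j}$.
Then $\E|v_\tau-v_{\tau_j'}|^2=2e(2^j)$, and
$H((\tau,\tau_j')|\pi\otimes\pi)\le I(2^j)$ by the data processing inequality.
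By monotonicity of $I$ and $e$, the sum in the lemma is at most
\begin{displaymath}
2\int_0^\infty\frac{I(s)}{s^2}\,ds+4\int_0^\infty e(s)\,ds
=6\int_0^\infty e(s)\,ds\le12F(v).\qedhere
\end{displaymath}
\end{proof}

Applied to $v_i=A_ig$ and averaged over $g$, this lemma leads to a lower bound
for a decoupled chaos. To reach the undecoupled one we need a version with a
quadratic penalty.

\begin{lemma}\label{le:penalty}
Let $B_i$, $i\in T$, be positive semidefinite matrices, and for $g\in\R^n$ let
\begin{displaymath}
J(g)=\max_{y\in\cY}\E\big(\la A_\tau g,y_\tau\ra
-\la B_\tau y_\tau,y_\tau\ra\big).
\end{displaymath}
Then $\Gamma\le72\,\E J(G)+12\,\E\tr B_\tau$.
\end{lemma}

\begin{proof}
The function $J$ is finite, convex and nonnegative. Let $\Pi_{j,i}$ be the
spectral projection of $B_i$ corresponding to the eigenvalues larger than
$2^{-j}$. Let $P=P_{j,i,i'}$ be the orthogonal projection onto the sum of the
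ranges of $\Pi_{j,i}$ and $\Pi_{j,i'}$, and set
\begin{displaymath}
c_{j,g}(i,i')=\frac{4^j}{2}\big|(\id-P)(A_i-A_{i'})g\big|^2+\rank P.
\end{displaymath}
Since $\frac12\log(1+s)\ge\frac13\min(1,s)$ for $s\ge0$, every matrix $M$
satisfies
\begin{displaymath}
\E\exp(-4^j|MG|^2/2)=\det(\id+4^jM^TM)^{-1/2}\le\exp(-N_j(M)/3).
\end{displaymath}
With the second inequality in \eqref{eq:N} this gives
$\E e^{-c_{j,G}(i,i')}\le e^{-N_j(A_i-A_{i'})/3}$. By Jensen's inequality in the
first formula of \eqref{eq:R}, and by $\cR(3c)\le3\cR(c)$,
\begin{align}\label{eq:rho}
\rho_j\le3\,\E\,\cR(c_{j,G}).
\end{align}

Now fix $g$, let $y$ attain the maximum defining $J(g)$, and put
$v_i=A_ig-2B_iy_i$. As $\cY$ is convex, the first order condition at $y$ says
that $F(v)=\E\la v_\tau,y_\tau\ra$. Thus
\begin{align}\label{eq:JF}
J(g)=F(v)+\E\la B_\tau y_\tau,y_\tau\ra,
\end{align}
and both terms are nonnegative. Let $z_{j,i}=(\id-\Pi_{j,i})B_iy_i$. Since
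$\id-P$ annihilates the ranges of $\Pi_{j,i}$ and $\Pi_{j,i'}$,
\begin{displaymath}
|(\id-P)(A_i-A_{i'})g|\le|v_i-v_{i'}|+2|z_{j,i}|+2|z_{j,i'}|.
\end{displaymath}
Take $\tau_j'$ from Lemma \ref{le:Zadik} for this $v$. It has the same law as
$\tau$, so
\begin{displaymath}
\E c_{j,g}(\tau,\tau_j')\le\tfrac32\,4^j\E|v_\tau-v_{\tau_j'}|^2
+12\cdot4^j\E|z_{j,\tau}|^2+2\,\E\rank\Pi_{j,\tau}.
\end{displaymath}
For $\lambda>0$ we have $\sum_{j\colon\lambda\le2^{-j}}2^j\lambda^2\le2\lambda$
and $\sum_{j\colon\lambda>2^{-j}}2^{-j}\le2\lambda$. Diagonalizing $B_i$ we get
\begin{displaymath}
\sum_j2^j|z_{j,i}|^2\le2\la B_iy_i,y_i\ra,\qquad
\sum_j2^{-j}\rank\Pi_{j,i}\le2\tr B_i.
\end{displaymath}
Therefore, by \eqref{eq:R}, Lemma \ref{le:Zadik} and \eqref{eq:JF},
\begin{displaymath}
\sum_j2^{-j}\cR(c_{j,g})\le
18F(v)+24\,\E\la B_\tau y_\tau,y_\tau\ra+4\,\E\tr B_\tau
\le24J(g)+4\,\E\tr B_\tau.
\end{displaymath}
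The two ends of this inequality are measurable functions of $g$. We integrate
with respect to the Gaussian measure and use \eqref{eq:rho}.
\end{proof}

\begin{lemma}\label{le:lower}
There is a universal constant $C_0$ such that for every $\alpha\in\R^T$,
\begin{displaymath}
\Gamma\le C_0\Big(\E\max_i\big(\la A_i,GG^T-\id\ra+\alpha_i\big)
-\E\alpha_\tau\Big).
\end{displaymath}
\end{lemma}

\begin{proof}
Take $U_i$ from Lemma \ref{le:decomposition} and apply Lemma \ref{le:penalty}
with $B_i=(U_i^2)^{1/2}/528$. Then $12\,\E\tr B_\tau\le\Gamma/2$, and since
$\Gamma<\infty$,
\begin{align}\label{eq:GammaJ}
\Gamma\le144\,\E J(G).
\end{align}

Fix $g$ and let $y$ attain the maximum defining $J(g)$. We have $y_\tau\cx G$.
Couple a standard Gaussian vector $G'$ with $y_\tau$ by Lemma
\ref{le:coupling}, and make it conditionally independent of $\tau$ given
$y_\tau$. Then $\E(G'|\tau)=y_\tau$ and $0\le\Cov(G'|\tau)\le\id$. By
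\eqref{eq:gauss} the matrix $(G'G'^T-\id)/4$ satisfies \eqref{eq:Bernstein}, so
\begin{align*}
\E\la A_\tau,G'G'^T-\id\ra
&\ge\E\la U_\tau,\,y_\tau y_\tau^T+\Cov(G'|\tau)-\id\ra-24\Gamma\\
&\ge-528\,\E\la B_\tau y_\tau,y_\tau\ra-46\Gamma.
\end{align*}
Let $0<\varepsilon\le1/528$ and
$\xi_g=\sqrt{1-\varepsilon^2}\,g+\varepsilon G'$. We have
$\E\la A_\tau g,y_\tau\ra\ge J(g)\ge0$ and $2\sqrt{1-\varepsilon^2}\ge1$. Hence
\begin{align*}
&\E\max_i\big(\la A_i,\xi_g\xi_g^T-\id\ra+\alpha_i\big)-\E\alpha_\tau
\ge\E\la A_\tau,\xi_g\xi_g^T-\id\ra\\
&\quad=(1-\varepsilon^2)\la\E A_\tau,gg^T-\id\ra
+2\varepsilon\sqrt{1-\varepsilon^2}\,\E\la A_\tau g,y_\tau\ra
+\varepsilon^2\E\la A_\tau,G'G'^T-\id\ra\\
&\quad\ge(1-\varepsilon^2)\la\E A_\tau,gg^T-\id\ra
+\varepsilon J(g)-46\varepsilon^2\Gamma.
\end{align*}
The first and last expressions depend on $g$ but not on the coupling. Integrate
them with respect to the standard Gaussian measure. The resulting mixture of
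the laws of $\xi_g$ is standard Gaussian, so by \eqref{eq:GammaJ},
\begin{displaymath}
\E\max_i\big(\la A_i,GG^T-\id\ra+\alpha_i\big)-\E\alpha_\tau
\ge\Big(\frac{\varepsilon}{144}-46\varepsilon^2\Big)\Gamma.
\end{displaymath}
For $\varepsilon=1/(288\cdot46)$ the right-hand side equals
$\varepsilon\Gamma/288$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:Ad} it is enough to consider the Hanson-Wright property. In view
of \eqref{eq:subgauss}, after dividing $X$ by $C_1K$ with a universal
$C_1\ge1$, we may assume that $X\cx G$ and that $X$ has the Hanson-Wright
property with constant $1$. Couple $X$ and $G$ as in Lemma \ref{le:coupling}
and let
\begin{align}\label{eq:W}
W=\Cov(G|X)-\E\Cov(G|X)=\E(GG^T-\id\,|\,X)-(XX^T-\Sigma).
\end{align}
The first formula shows that $\|W\|\le1$. The second one, with the
Cauchy-Schwarz and Jensen inequalities, shows that for $S\in\Sym_n$ with
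$\|S\|\le1$,
\begin{displaymath}
\E e^{\la S,W/8\ra}\le
\big(\E e^{\la S/4,GG^T-\id\ra}\big)^{1/2}
\big(\E e^{-\la S/4,XX^T-\Sigma\ra}\big)^{1/2}\le e^{\|S\|_{HS}^2}.
\end{displaymath}
So $W/8$ satisfies \eqref{eq:Bernstein}.

A convex function is an increasing limit of maxima of finitely many affine
functions. By monotone convergence we may thus assume that
\begin{displaymath}
\Phi(x,M)=\max_{i\le N}\big(\la u_i,x\ra+\la A_i,M\ra+\alpha_i\big),
\qquad A_i\in\Sym_n.
\end{displaymath}
Let $\tau$ be the first index attaining the maximum at $(X,XX^T-\Sigma)$, and
let $T$ be the support of its law. Define $\Gamma$ and $U_i$ for these data.
Since $\tau$ is a function of $X$, \eqref{eq:W} gives
\begin{align}\label{eq:expand}
\E\Phi(X,XX^T-\Sigma)-\E\alpha_\tau
=\E\big(\la u_\tau,G\ra+\la A_\tau,GG^T-\id\ra\big)-\E\la A_\tau,W\ra.
\end{align}
By Lemma \ref{le:decomposition},
\begin{displaymath}
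|\E\la A_\tau,W\ra|\le|\E\la A_\tau-U_\tau,W\ra|+\E\|U_\tau\|_*
\le48\Gamma+22\Gamma=70\Gamma.
\end{displaymath}
Put $\lambda=1+70C_0$ and
$\Delta=\E\Phi(\lambda G,\lambda(GG^T-\id))-\E\alpha_\tau$. The first
expectation on the right-hand side of \eqref{eq:expand} is at most
$\Delta/\lambda$. The function $s\mapsto\E\Phi(sG,\lambda(GG^T-\id))$ is convex
and even, hence nondecreasing on $[0,\infty)$. Comparing $s=0$ with $s=\lambda$
and applying Lemma \ref{le:lower} to $\alpha/\lambda$, we get
$\Gamma\le C_0\Delta/\lambda$. Thus \eqref{eq:expand} is at most
$(1+70C_0)\Delta/\lambda=\Delta$, that is,
\begin{displaymath}
\E\Phi(X,XX^T-\Sigma)\le\E\Phi(\lambda G,\lambda(GG^T-\id)).
\end{displaymath}
For the original vector this gives the factors $\lambda C_1K$ and
$\lambda C_1^2K^2$ in the two arguments. By the same monotonicity the first may
be increased to $\lambda C_1^2K$, which proves \eqref{eq:main}.
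\end{proof}

To obtain tail estimates we will apply Theorem \ref{thm:main} on an event of
small probability. Conditioning may destroy the Hanson-Wright property. The
next lemma shows that a suitable exponential tilt restores it, with a constant
that does not depend on the event.

\begin{lemma}\label{le:tilt}
Let $X$ have the Hanson-Wright property with constant $K$, let $t>0$, and let
$\Omega\subset\R^n$ be a Borel set with $\p(X\in\Omega)\ge e^{-t}$. Then there
is a random vector $Y$ with values in $\Omega$ such that $H(Y|X)\le Ct$,
$|\E Y|\le CK\sqrt t$, and $Y-\E Y$ has the Hanson-Wright property with
constant $CK$.
\end{lemma}

\begin{proof}
For $u\in\R^n$ and $S\in\Sym_n$ with $\|S\|<1$ define
\begin{align*}
q_{u,S}(x)&=\la u,x\ra+\tfrac12\la S,xx^T-\Sigma\ra,&
\Lambda(u,S)&=\log\E\,e^{q_{u,S}(X)}\mathbf 1_\Omega(X),\\
\psi(S)&=-\log\det(\id-S^2),&
\Psi(u,S)&=\tfrac12\la(\id-S)^{-1}u,u\ra+\psi(S).
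\end{align*}
By scaling we may assume that $K\le1$ is a small universal constant. It is
chosen so that, by \eqref{eq:subgauss}, Definition \ref{def:hw} and the
Cauchy-Schwarz inequality,
\begin{displaymath}
\Lambda(u,S)\le\tfrac18\big(|u|^2+\|S\|_{HS}^2\big)\le\tfrac12\Psi(u,S).
\end{displaymath}
The function $\Psi-\Lambda$ is smooth and tends to infinity when $|u|\to\infty$
or $\|S\|\to1$. Let $(u,S)$ be a point where it attains its minimum. The
minimum is at most $-\Lambda(0,0)\le t$, and so
\begin{align}\label{eq:size}
|u|^2+\|S\|_{HS}^2\le8t,\qquad\Lambda(u,S)\ge-t.
\end{align}
Let $Y$ have density $e^{q_{u,S}-\Lambda(u,S)}\mathbf 1_\Omega$ with respect to
the law of $X$. Put $b=(\id-S)^{-1}u$ and $\tilde Y=Y-b$.

Take $h\in\R^n$ and $D\in\Sym_n$ with $\|S+D\|<1$, and set $S'=S+D$ and
$u'=u+h-Db=(\id-S')b+h$. With $\kappa=\la h,b\ra-\frac12\la Db,b\ra$, expanding
the squares gives
\begin{align*}
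q_{u',S'}(Y)-q_{u,S}(Y)
&=\la h,\tilde Y\ra+\tfrac12\la D,\tilde Y\tilde Y^T-\Sigma\ra+\kappa,\\
\Psi(u',S')-\Psi(u,S)
&=\tfrac12\la(\id-S')^{-1}h,h\ra+\psi(S')-\psi(S)+\kappa.
\end{align*}
The minimality of $(u,S)$ therefore means that
\begin{align}\label{eq:minimal}
\log\E\exp\Big(\la h,\tilde Y\ra
+\tfrac12\la D,\tilde Y\tilde Y^T-\Sigma\ra\Big)
\le\tfrac12\la(\id-S-D)^{-1}h,h\ra+\psi(S+D)-\psi(S).
\end{align}
Both sides vanish at $(h,D)=(0,0)$. Comparing their first derivatives at this
point, and then their second derivatives in $h$, we find
\begin{align}\label{eq:derivatives}
\E Y=b,\qquad\Cov Y-\Sigma=2\nabla\psi(S)=4S(\id-S^2)^{-1},\qquad
\Cov Y\le(\id-S)^{-1}.
\end{align}
Since $0\le\Sigma\le\id$, every eigenvalue $s$ of $S$ satisfies
\begin{displaymath}
-1\le\frac{4s}{1-s^2}\le\frac1{1-s},
\end{displaymath}
which forces $-1/4\le s\le1/3$. Hence $\|S\|\le1/3$, $\|\Cov Y\|\le3/2$ and
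$|b|\le\frac32|u|\le C\sqrt t$.

On the set of symmetric matrices of norm at most $2/3$, the second derivative
of $\psi=-\log\det(\id-\cdot)-\log\det(\id+\cdot)$ in the direction $D$ is at
most $18\|D\|_{HS}^2$. So for $\|D\|\le1/3$, \eqref{eq:minimal} with $h=0$ and
\eqref{eq:derivatives} give
\begin{displaymath}
\log\E\exp\Big(\tfrac12\la D,\tilde Y\tilde Y^T-\Cov Y\ra\Big)
\le\psi(S+D)-\psi(S)-\la\nabla\psi(S),D\ra\le9\|D\|_{HS}^2.
\end{displaymath}
Thus $\tilde Y$ has the Hanson-Wright property with a universal constant.
Finally, by \eqref{eq:size} and \eqref{eq:derivatives},
\begin{displaymath}
H(Y|X)=\la u,b\ra+\tfrac12\la S,\,bb^T+4S(\id-S^2)^{-1}\ra-\Lambda(u,S)\le Ct.
\qedhere
\end{displaymath}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
The bounds on $\E Z$ follow from Jensen's inequality and Theorem
\ref{thm:main}. Write $L=L_\cA$, which we may assume positive. For $t\ge1$ let
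\begin{displaymath}
r(t)=K\sigma\sqrt t+K^2Lt.
\end{displaymath}
For every $A\in\cA$ we have
\begin{align}\label{eq:scalar}
\log\E\exp(\lambda\la A,XX^T-\Sigma\ra)\le C\lambda^2(K\sigma+K^2L)^2
\qquad\text{if }|\lambda|K^2L\le1/C.
\end{align}
Under the Hanson-Wright property, with $\sigma=K(\beta_\cA+H_\cA)$, this is
immediate. Under convex concentration it follows from \eqref{eq:Ad}, because
$(\E|AX|^2)^{1/2}$ is bounded both by $\|\Sigma\|^{1/2}H_\cA$ and by
$\E|AX|+CKL$.

Fix $t\ge1$ and suppose that $z\in\R$ satisfies $\p(Z\ge z)\ge e^{-t}$. Apply
Lemma \ref{le:tilt} to the closed set
$\Omega=\{x\colon\sup_{A\in\cA}\la A,xx^T-\Sigma\ra\ge z\}$, and let $b=\E Y$,
$\tilde Y=Y-b$. Since $Y\in\Omega$ and
\begin{displaymath}
YY^T-\Sigma=(\tilde Y\tilde Y^T-\Cov Y)+(b\tilde Y^T+\tilde Yb^T)
+(\E YY^T-\Sigma),
\end{displaymath}
we obtain
\begin{align}\label{eq:three}
z\le\E\sup_{A\in\cA}\la A,\tilde Y\tilde Y^T-\Cov Y\ra
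+2\,\E\sup_{A\in\cA}\la Ab,\tilde Y\ra
+\sup_{A\in\cA}\E\la A,YY^T-\Sigma\ra.
\end{align}
By Theorem \ref{thm:main} applied to $\tilde Y$, the first term is at most
$CK^2m_\cA$ and the second is at most
$CK|b|\beta_\cA\le CK^2\beta_\cA\sqrt t$.

Under convex concentration there is another bound for the second term. The
function $x\mapsto\sup_{A\in\cA}|Ax|$ is convex and $L$-Lipschitz, so
\eqref{eq:entropy} and $H(Y|X)\le Ct$ give
$\E\sup_{A\in\cA}|AY|\le\|X\|_\cA+CKL\sqrt t$. Hence
\begin{displaymath}
\E\sup_{A\in\cA}\la Ab,\tilde Y\ra\le|b|\,\E\sup_{A\in\cA}|AY|+L|b|^2
\le C\big(K\|X\|_\cA\sqrt t+K^2Lt\big).
\end{displaymath}
In all cases the second term in \eqref{eq:three} is at most $Cr(t)$.

By \eqref{eq:entropy} and \eqref{eq:scalar}, the third term is at most
$Ct/\lambda+C\lambda(K\sigma+K^2L)^2$ for all $0<\lambda\le1/(CK^2L)$.
Optimizing over $\lambda$ bounds it by $Cr(t)$. We have shown that
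$\p(Z\ge z)\ge e^{-t}$ implies $z\le CK^2m_\cA+Cr(t)$. After increasing $C$,
\begin{displaymath}
\p\big(Z\ge CK^2m_\cA+Cr(t)\big)\le e^{-t}.
\end{displaymath}
For the lower tail, $Z\ge\la A,XX^T-\Sigma\ra$ for any fixed $A\in\cA$, so
\eqref{eq:scalar} gives $\p(Z\le-Cr(t))\le e^{-t}$. Together with the bounds on
$\E Z$ this yields
\begin{displaymath}
\p\big(|Z-\E Z|\ge CK^2m_\cA+Cr(t)\big)\le2e^{-t},\qquad t\ge1.
\end{displaymath}
This proves \eqref{eq:uniform} when the minimum in its exponent exceeds a
universal constant. In the remaining case the right-hand side of
\eqref{eq:uniform} is at least $1$, provided $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $N=\lceil de^d\rceil$ and $n=Nd$. Divide the coordinates into $N$ blocks of
size $d$, let $P_1,\ldots,P_N$ be the corresponding projections, and let
$P_0=0$. Let $\zeta$ be uniform on $\{-1,1\}^n$. Let $\kappa$ be independent of
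$\zeta$, with $\p(\kappa=0)=1-\delta$ and $\p(\kappa=k)=\delta/N$ for
$1\le k\le N$. Set
\begin{displaymath}
X=(\id-P_\kappa)\zeta,\qquad\cA=\{-P_1,\ldots,-P_N\}.
\end{displaymath}
In words, with probability $\delta$ we erase one random block of $\zeta$. Then
$\E X=0$, $\Cov X=(1-\delta/N)\id$, and
\begin{displaymath}
Z=d(1-\delta/N)-\min_{1\le k\le N}|P_kX|^2
=d\,\mathbf 1_{\{\kappa\ne0\}}-\delta d/N.
\end{displaymath}
Also $L_\cA=1$, $\max_{1\le k\le N}|P_kX|=\sqrt d$ and
$m_\cA=\E\max_{1\le k\le N}(d-|P_kG|^2)\le d$. It remains to verify convex
concentration.

Let $\varphi$ be convex and $1$-Lipschitz and put
$\mu_k=\E\varphi((\id-P_k)\zeta)$. Talagrand's theorem \cite{TalCube} states
that $\zeta$ has the convex concentration property with a universal constant.
Applying it conditionally on $\kappa$, we see that $\varphi(X)-\mu_\kappa$ is
sub-Gaussian with a universal constant. Let $w(\zeta)$ be a subgradient of
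$\varphi$ at $\zeta$, so that $|w(\zeta)|\le1$. By Jensen's inequality and the
subgradient inequality,
\begin{displaymath}
0\le\mu_0-\mu_k\le\E\la w(\zeta),P_k\zeta\ra\le\sqrt d\,\E|P_kw(\zeta)|,
\qquad\text{hence}\qquad\sum_{k=1}^N(\mu_0-\mu_k)^2\le d.
\end{displaymath}
So $\eta=\mu_0-\mu_\kappa$ satisfies $\eta^2\le d$ and
$\E\eta^2\le d/N\le e^{-d}$, whence $\E e^{\eta^2}\le1+e^d\,\E\eta^2\le2$. It
follows that $\varphi(X)-\mu_0$, and then also $\varphi(X)-\E\varphi(X)$, is
sub-Gaussian with a universal constant.
\end{proof}

\section{Application. Empirical covariance matrices in an arbitrary norm}
\label{sec:cov}

We finish by showing that every moment estimate for the error of a Gaussian
empirical covariance matrix carries over to samples with the Hanson-Wright
property. The observations need not be independent or identically distributed.
It suffices, for instance, that the whole sample is mean zero and has the
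convex concentration property.

\begin{theorem}\label{thm:cov}
Let $X_1,\ldots,X_N$ be random vectors in $\R^d$ such that $(X_1,\ldots,X_N)$
has the Hanson-Wright property with constant $K$. Let $G_1,\ldots,G_N$ be
independent standard Gaussian vectors in $\R^d$. For a nonzero $d\times d$
matrix $Q$ put $\Theta=QQ^T$ and
\begin{displaymath}
\hat\Sigma=\frac1N\sum_{k=1}^N(QX_k)(QX_k)^T,\qquad
\hat\Sigma_G=\frac1N\sum_{k=1}^N(QG_k)(QG_k)^T.
\end{displaymath}
Then for every seminorm $\|\cdot\|_\circ$ on $\Sym_d$ and every $p\ge1$,
\begin{align}\label{eq:cov}
\big(\E\|\hat\Sigma-\E\hat\Sigma\|_\circ^p\big)^{1/p}\le
CK^2\big(\E\|\hat\Sigma_G-\Theta\|_\circ^p\big)^{1/p}.
\end{align}
In particular, with $r=\tr\Theta/\|\Theta\|$, for all $t\ge1$,
\begin{align}\label{eq:KL}
\p\Big(\|\hat\Sigma-\E\hat\Sigma\|\ge
CK^2\|\Theta\|\Big(\sqrt{\frac{r+t}{N}}+\frac{r+t}{N}\Big)\Big)\le e^{-t}.
\end{align}
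\end{theorem}

\begin{proof}
For $M\in\Sym_{Nd}$ with diagonal $d\times d$ blocks $M_1,\ldots,M_N$ let
\begin{displaymath}
\Phi(x,M)=\Big\|\frac1N\sum_{k=1}^NQM_kQ^T\Big\|_\circ^p.
\end{displaymath}
This function is convex, and Theorem \ref{thm:main} gives \eqref{eq:cov}.
Koltchinskii and Lounici \cite{KL} proved \eqref{eq:KL}, with $K=1$, for
$\hat\Sigma_G$. By integration their estimate gives
\begin{displaymath}
\big(\E\|\hat\Sigma_G-\Theta\|^p\big)^{1/p}\le
C\|\Theta\|\Big(\sqrt{\frac{r+p}{N}}+\frac{r+p}{N}\Big).
\end{displaymath}
Now \eqref{eq:KL} follows from \eqref{eq:cov} and Markov's inequality with
$p=t$.
\end{proof}

The operator norm is only one example. Inequality \eqref{eq:cov} applies with
the same constant to all Schatten norms, and to the operator norm of the
entrywise product with a fixed mask, which measures the stochastic error of
banded and tapered estimators. It fails for i.i.d.\ samples that are merely
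sub-Gaussian. Indeed, take $Q=\id$ and $\|M\|_\circ=|\tr M|$, and let $X_k$ be
$0$ or $\sqrt2\,G_k$ according to an independent fair coin. For $p=2$ the
left-hand side of \eqref{eq:cov} is then of order $d/\sqrt N$, while the
Gaussian moment is of order $\sqrt{d/N}$.

\end{document}
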